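\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\newcommand*{\zset}{\mathbb{Z}}
\newcommand*{\emptyword}{\varepsilon}
\newcommand*{\rev}{\mathrm{rev}}
\newcommand*{\WP}{\operatorname{WP}}
\newcommand*{\K}{\mathcal{K}}
\newcommand*{\T}{\mathcal{T}}
\newcommand*{\reads}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title[Amenable and periodic poly-context-free groups]{Amenable and periodic groups with poly-context-free word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

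\begin{abstract}
  A finitely generated group is poly-context-free if its word problem is an intersection of finitely many context-free
  languages. This paper proves that every amenable poly-context-free group is virtually abelian, which settles Brough's
  conjecture on soluble poly-context-free groups. It also proves that every periodic poly-context-free group is finite,
  and that a cancellative semigroup with poly-context-free word problem cannot have intermediate growth. All three
  results come from a quantitative form of the fact that a pushdown automaton cannot enforce two dependencies that
  cross.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Muller and Schupp, the finitely generated groups whose word problem is context-free are exactly the
virtually free ones \cite{muller_schupp,dunwoody}. This excludes a group as simple as $\zset^2$, whose word problem is
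an intersection of two context-free languages, and so it is natural to admit intersections. Call a language
\emph{$k$-context-free} if it is an intersection of $k$ context-free languages, and \emph{poly-context-free} if it is
$k$-context-free for some $k$. The same terms are applied to a group $G$, with finite inverse-closed generating set $A$,
when they apply to its word problem
\[
  \WP(G,A) = \{\, w \in A^* : w =_G 1 \,\}.
\]

Poly-context-free groups were introduced by Brough \cite{brough}. She showed that a group is poly-context-free if it is
virtually a finitely generated subgroup of a direct product of free groups, and conjectured the converse. Her main
target was the soluble case, which she posed as a separate conjecture: \emph{a finitely generated soluble group is
  poly-context-free if and only if it is virtually abelian}. She proved this for polycyclic, metabelian, and
torsion-free soluble groups. Using joint work with Holt \cite{brough_holt}, she also showed that any counterexample has
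a finitely generated subgroup with an infinite periodic normal subgroup. That case was left open.

Ceccherini-Silberstein et al.\ later characterized poly-context-free languages by multipass automata \cite{multipass},
and Bondarenko showed that the class of poly-context-free groups is not closed under quasi-isometry \cite{bondarenko}.
D'Angeli et al.\ restate the soluble conjecture and examine it for transition groups of context-free graphs
\cite{dangeli}. They also prove that such groups have no infinite finitely generated periodic subgroups. This covers the
poly-context-free groups for which each of the intersected languages is accepted by a rooted inverse graph.

Brough's method is to intersect the word problem with a language $w_1^*\cdots w_n^*$ and analyze the resulting set of
exponents, using the Ginsburg--Spanier theory of stratified semilinear sets \cite[Theorem~5.4.2]{ginsburg}. It is poorly
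suited to torsion: in a periodic group, every such intersection is regular. The starting point here is instead the lemma
on `cross-dependencies' that Brough, Cain, and Pfeiffer used to study direct products of semigroups
\cite[Lemma~5.2]{bcp}. It concerns words $u_1v_1u_2v_2$ in which $u_1$ must be equivalent to $u_2$ and $v_1$ to $v_2$.
In a context-free language, some factor can be altered independently of its partner. Such an alteration cannot change
the equivalence class of the factor, and this limits the number of classes.

The alteration in \cite{bcp} is made by pumping, which is not available for an intersection of several languages. We
replace it by counting. A word is cut into many blocks, and each of the $k$ automata links these blocks by a graph with
no crossings. Most blocks have few neighbours, and the group element represented by such a block is determined by its
neighbours up to polynomially many possibilities. Graphs on the blocks of a computation are a standard device in
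complexity theory \cite{ppst}, and the counting is in the spirit of the interchange lemma \cite{interchange}. The last
step, from a growth bound to Gromov's theorem, is the one taken by Holt, Owens, and Thomas for intersections of
one-counter languages \cite{hot}.

Section~\ref{sec:cross} develops these tools for arbitrary poly-context-free languages. Section~\ref{sec:amenable} shows
that a finitely generated amenable group is $k$-context-free if and only if it is virtually $\zset^n$ for some
$n \leq k$ (Theorem~\ref{thm:amenable}). This proves the soluble conjecture and rules out groups of intermediate growth.
Section~\ref{sec:periodic} shows that periodic poly-context-free groups are finite (Theorem~\ref{thm:periodic}), and
extends the classification to all groups built from amenable and periodic groups by extensions and directed unions.
Section~\ref{sec:semigroups} treats the growth of cancellative semigroups, and Section~\ref{sec:open} collects some
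questions.

\section{Preliminaries}

Throughout, $k \geq 1$. For a group $G$ with finite inverse-closed generating set $A$, let $B(r)$ be the set of elements
represented by words of length at most $r$. A group is \emph{periodic} if all its elements have finite order.
Poly-context-free groups are finitely generated by definition, but their subgroups are not assumed to be.

\begin{proposition}[\cite{brough}]
  \label{prop:brough}
  \leavevmode
  \begin{enumerate}
  \item Being $k$-context-free does not depend on the finite generating set, and passes to finitely generated subgroups
    and to finite-index overgroups.
  \item The group $\zset^n$ is $k$-context-free if and only if $n \leq k$.
  \item A nilpotent poly-context-free group is virtually abelian.
  \end{enumerate}
\end{proposition}

The class of amenable groups contains all soluble groups and all finitely generated groups of subexponential growth. It
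is closed under subgroups, quotients, extensions, and directed unions. We also need two classical theorems.

\begin{theorem}[Kesten \cite{kesten}]
  \label{thm:kesten}
  Let $T$ be a non-empty finite inverse-closed subset of an amenable group, and let $N_M$ be the number of tuples
  $(g_1,\ldots,g_M) \in T^M$ with $g_1\cdots g_M = 1$. Then $\limsup_{M \to \infty} N_M^{1/M} = |T|$.
\end{theorem}

\begin{theorem}[Gromov \cite{gromov}]
  \label{thm:gromov}
  If $|B(r)|$ is bounded by a polynomial in $r$, then $G$ is virtually nilpotent.
\end{theorem}

Pushdown automata will be non-deterministic and of the following form. Each transition reads a letter or the empty word
$\emptyword$, and either pushes one symbol, pops one specified symbol, or leaves the stack alone. The stack is not
otherwise inspected. An accepting computation leads from the initial state with empty stack to a final state with empty
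stack. Every context-free language is accepted by such an automaton: take the usual automaton simulating leftmost
derivations \cite[Ch.~5]{hopcroft} and split its transitions into single stack operations.

Write $(p,\gamma) \reads{u} (q,\delta)$ if some computation reading $u$ leads from state $p$ with stack $\gamma$ to
state $q$ with stack $\delta$. Note that a computation remains valid if further symbols are placed at the bottom of the
stack.

\section{Cross-dependencies}
\label{sec:cross}

A simple graph on $\{1,\ldots,M\}$ is \emph{non-crossing} if it has no edges $ij$ and $i'j'$ with $i < i' < j < j'$. We
first record that such graphs are sparse and few in number.

\begin{lemma}
  \label{lem:graphs}
  Let $M,m \geq 1$.
  \begin{enumerate}
  \item In a non-crossing graph on $\{1,\ldots,M\}$, fewer than $2M/m$ edges join vertices that are congruent modulo
    $m$. In particular, there are fewer than $2M$ edges in all.
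  \item There are at most $64^M$ non-crossing graphs on $\{1,\ldots,M\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) To each edge $ij$ with $i < j$ and $i \equiv j \pmod m$, associate the interval $\{i,\ldots,j-1\}$. These
  intervals are distinct, their sizes are multiples of $m$, and any two are nested or disjoint.

  We show by induction on $q$ that such an interval of size $qm$ contains at most $2q-1$ of the intervals, counting
  itself. Let the maximal ones properly inside it have sizes $q_1m,\ldots,q_sm$. Then each $q_l$ is less than $q$, and
  $\sum_l q_l \leq q$. The number in question is at most $1 + \sum_l (2q_l - 1)$, which is at most $2q-1$ in each of the
  cases $s = 0$, $s = 1$, and $s \geq 2$. Summing over the maximal intervals, which are disjoint, gives the bound.

  (2) For $j = 1,\ldots,M$ in turn, write a closing bracket for each smaller neighbour of $j$ and then an opening
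  bracket for each larger neighbour, taking the neighbours of each kind in decreasing order. The pairs of brackets
  belonging to the edges are properly nested, so they can be recovered from the bracket word. Hence the graph is
  determined by the numbers of smaller and larger neighbours of each vertex. These are $2M$ non-negative integers whose
  sum is less than $4M$ by (1), so there are at most $\binom{6M}{2M} \leq 64^M$ possibilities.
\end{proof}

Given a factorization $w_1\cdots w_M$ of a word in a language $L$, call the $w_j$ \emph{blocks}. Say that a language $K$
is \emph{admissible at $j$} for $L$ if
\[
  w_j \in K \qquad\text{and}\qquad w_1\cdots w_{j-1}\,K\,w_{j+1}\cdots w_M \subseteq L.
\]
Of course $\{w_j\}$ is admissible. The point of the next lemma is that an admissible language can be found in a short
list that depends only on the neighbouring blocks in a non-crossing graph.

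\begin{lemma}
  \label{lem:replace}
  Let $L$ be a context-free language. There are a constant $c_0 \geq 1$ and, for each sequence of words
  $(v_1,\ldots,v_d)$ with $d \geq 0$, a family $\K(v_1,\ldots,v_d)$ of at most
  \[
    c_0^{d+1}\prod_{s=1}^d (|v_s|+1)^2
  \]
  languages, with the following property. Whenever $w_1\cdots w_M \in L$, there is a non-crossing graph $\Gamma$ on
  $\{1,\ldots,M\}$ such that for every vertex $j$, with neighbours $i_1 < \cdots < i_d$, some member of
  $\K(w_{i_1},\ldots,w_{i_d})$ is admissible at $j$ for $L$.
\end{lemma}

\begin{proof}
  Fix a pushdown automaton for $L$, with state set $Q$. For states $p,p',q,q'$ and a word $v$, define
  \begin{align*}
    N(p,p') &= \bigl\{\, u : (p,\emptyword) \reads{u} (p',\emptyword) \,\bigr\}, \\
    P^+(p,p',q,q';v) &= \bigl\{\, u : (\exists\gamma)\; (p,\emptyword) \reads{u} (p',\gamma),\;
                       (q,\gamma) \reads{v} (q',\emptyword) \,\bigr\}, \\
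    P^-(p,p',q,q';v) &= \bigl\{\, u : (\exists\gamma)\; (q,\emptyword) \reads{v} (q',\gamma),\;
                       (p,\gamma) \reads{u} (p',\emptyword) \,\bigr\}.
  \end{align*}
  Let $\K(v_1,\ldots,v_d)$ consist of all concatenations
  \begin{equation}
    \label{eq:product}
    P_aP_{a-1}\cdots P_1\;P_dP_{d-1}\cdots P_{a+1}\;N \qquad (0 \leq a \leq d),
  \end{equation}
  where $N$ is one of the languages $N(p,p')$, and $P_s$ is a language of type $P^-$ (if $s \leq a$) or $P^+$ (if
  $s > a$) formed from any four states and any factor $v$ of $v_s$. A word $v_s$ has at most $(|v_s|+1)^2$ factors, so
  there are at most $(d+1)|Q|^{4d+2}\prod_s(|v_s|+1)^2$ such concatenations. Thus we may take $c_0 = 2|Q|^4$.

  Now fix an accepting computation on $w_1\cdots w_M$, and cut it into consecutive segments $\sigma_1,\ldots,\sigma_M$
  such that $\sigma_j$ reads $w_j$. Call a push and the pop that removes the pushed symbol \emph{mates}. Pairs of mates
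  are properly nested. Call a push or pop \emph{external} if its mate lies in a different segment. Let $\Gamma$ have an
  edge between distinct $i$ and $j$ whenever some move of $\sigma_i$ has its mate in $\sigma_j$. Then $\Gamma$ is
  non-crossing.

  Proper nesting has three consequences for a segment $\sigma_j$:
  \begin{enumerate}
  \item[(a)] no external move lies between two mates that are both in $\sigma_j$;
  \item[(b)] the external pops of $\sigma_j$ all precede its external pushes;
  \item[(c)] along the external pops, and again along the external pushes, the index of the segment containing the mate
    never increases.
  \end{enumerate}
  Let $j$ have neighbours $i_1 < \cdots < i_d$, of which $a$ are smaller than $j$. For each neighbour $i$, cut
  $\sigma_j$ immediately after its last move with a mate in $\sigma_i$. By (b) and (c), this gives a decomposition
  \begin{equation}
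    \label{eq:parts}
    \sigma_j = \sigma_{j,i_a}\cdots\sigma_{j,i_1}\;\sigma_{j,i_d}\cdots\sigma_{j,i_{a+1}}\;\rho_j,
  \end{equation}
  in which the external moves of $\sigma_{j,i}$ are exactly the moves of $\sigma_j$ with a mate in $\sigma_i$, and
  $\rho_j$ has no external moves. By (a), no cut separates two mates that are both in $\sigma_j$.

  Decompose every segment in this way. Each $\rho_j$, run on its own, takes the empty stack to the empty stack. For each
  edge $ij$ with $i < j$, the part $\sigma_{i,j}$ takes the empty stack to some word $\gamma$, and $\sigma_{j,i}$ takes
  the same $\gamma$ to the empty stack. The pairs $(\sigma_{i,j},\sigma_{j,i})$ are properly nested, because each
  contains a pair of mates with one move in each part.

  Consider replacing some of the parts by other computations with the same first and last states, subject to two
  conditions. A replacement for $\rho_j$ must take the empty stack to the empty stack. A pair
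  $(\sigma_{i,j},\sigma_{j,i})$ with $i<j$ must be replaced as a whole, by a computation taking the empty stack to some
  $\gamma'$ and one taking $\gamma'$ to the empty stack. The result is again an accepting computation. Indeed, by
  induction on the nesting, the stretch between two paired parts takes the empty stack to the empty stack. It can
  therefore be run on top of $\gamma'$, which it leaves unchanged.

  Finally, fix $j$, and let $K$ be the concatenation \eqref{eq:product} whose factors correspond to the parts in
  \eqref{eq:parts}. In the factor for $\sigma_{j,i}$, the states $p,p'$ are the first and last states of $\sigma_{j,i}$,
  the states $q,q'$ are those of $\sigma_{i,j}$, and $v$ is the factor of $w_i$ read by $\sigma_{i,j}$. The factor $N$
  is formed from the first and last states of $\rho_j$. Then $K \in \K(w_{i_1},\ldots,w_{i_d})$ and $w_j \in K$.

  If $u \in K$, the definitions of the factors of $K$ supply replacements for $\rho_j$ and for all the pairs involving
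  $j$. The new parts of $\sigma_j$ together read $u$, while each new $\sigma_{i,j}$ reads the same word as the old one.
  By the discussion above, $w_1\cdots w_{j-1}uw_{j+1}\cdots w_M$ is accepted. So $K$ is admissible at $j$.
\end{proof}

When $M = 4$, the graph $\Gamma$ cannot contain both of the edges $13$ and $24$; this is the phenomenon behind
\cite[Lemma~5.2]{bcp}. Lemma~\ref{lem:replace} has the advantage that the blocks are chosen in advance, so it can be
applied to several languages at once.

An \emph{environment} is a $k$-tuple of finite sequences of words. Given blocks $w_1,\ldots,w_M$ and non-crossing graphs
$\Gamma_1,\ldots,\Gamma_k$ on $\{1,\ldots,M\}$, the environment $E_j$ of a vertex $j$ has as its $h$-th entry the
sequence $(w_{i_1},\ldots,w_{i_d})$, where $i_1 < \cdots < i_d$ are the neighbours of $j$ in $\Gamma_h$. Call $j$
\emph{light} if the sum of its degrees in the $k$ graphs is at most $8k$. By Lemma~\ref{lem:graphs}(1), the sum of all
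degrees in all the graphs is less than $4kM$. Hence
\begin{equation}
  \label{eq:light}
  \text{more than $M/2$ vertices are light.}
\end{equation}

\begin{proposition}
  \label{prop:tests}
  Let $L$ be a $k$-context-free language. There are a constant $c \geq 1$ and, for each environment $E$, a family
  $\T(E)$ of languages, such that:
  \begin{enumerate}
  \item if $E$ consists of at most $8k$ words in total, each of length at most $r$, then
    $|\T(E)| \leq c(r+1)^{16k}$;
  \item whenever $w_1\cdots w_M \in L$, there are non-crossing graphs $\Gamma_1,\ldots,\Gamma_k$ on $\{1,\ldots,M\}$
    such that, for every $j$, some member of $\T(E_j)$ is admissible at $j$ for $L$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Write $L = L_1 \cap \cdots \cap L_k$ with each $L_h$ context-free. Let $\K_h$ be given by Lemma~\ref{lem:replace} for
  $L_h$, and let $c_0$ be the largest of the $k$ constants. For $E = (\mathbf{v}_1,\ldots,\mathbf{v}_k)$, let $\T(E)$
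  consist of the languages $K_1 \cap \cdots \cap K_k$ with $K_h \in \K_h(\mathbf{v}_h)$. Then (1) holds with
  $c = c_0^{9k}$. For (2), let $\Gamma_h$ be the graph that the lemma gives for $L_h$. If each $K_h$ is admissible at
  $j$ for $L_h$, then their intersection is admissible at $j$ for $L$.
\end{proof}

It follows that a poly-context-free language that detects every change to a single block must be sparse.

\begin{theorem}
  \label{thm:count}
  Let $L$ be a $k$-context-free language. There is a constant $C$ with the following property. Let $T_1,\ldots,T_M$ be
  sets, each consisting of $t \geq 1$ words of length at most $r$, and let
  \[
    W = \{\, (w_1,\ldots,w_M) \in T_1 \times \cdots \times T_M : w_1\cdots w_M \in L \,\}.
  \]
  If no two members of $W$ differ in exactly one coordinate, then
  \[
    \frac{|W|}{t^M} \leq \left(\frac{C(r+1)^{16k}}{t}\right)^{M/(16k+2)}.
  \]
\end{theorem}

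\begin{proof}
  Let $c$ and $\T$ be as in Proposition~\ref{prop:tests}. Put $D = c(r+1)^{16k}$ and $C = 64^{k(16k+2)}c$. If
  $t \leq D$, the right-hand side is at least $1$, so assume $t > D$.

  Assign to each member of $W$ graphs $\Gamma_1,\ldots,\Gamma_k$ and admissible languages $K_j \in \T(E_j)$ as in
  Proposition~\ref{prop:tests}(2). Fix a $k$-tuple of non-crossing graphs, and let $W'$ be the set of members of $W$ to
  which it is assigned. Repeatedly choose a light vertex and discard it together with its at most $8k$ neighbours. By
  \eqref{eq:light}, this produces a set $I$ of light vertices, no two adjacent in any $\Gamma_h$, with
  $|I| \geq M/(16k+2)$.

  For a member of $W'$, record the blocks $w_i$ with $i \notin I$ and the languages $K_j$ with $j \in I$. The recorded
  blocks determine $E_j$ for every $j \in I$, since all neighbours of $j$ lie outside $I$. So there are at most
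  $t^{M-|I|}D^{|I|}$ records.

  Suppose that $(w_1,\ldots,w_M)$ and $(w'_1,\ldots,w'_M)$ have the same record, and let $j \in I$. Then
  $w'_j \in K_j \cap T_j$, so replacing $w_j$ by $w'_j$ in the first tuple gives a member of $W$. By hypothesis,
  $w_j = w'_j$. Hence the two tuples are equal, and
  \[
    |W'| \leq t^M(D/t)^{|I|} \leq t^M(D/t)^{M/(16k+2)}.
  \]
  By Lemma~\ref{lem:graphs}(2) there are at most $64^{kM}$ tuples of graphs, and the result follows.
\end{proof}

\section{Amenable groups}
\label{sec:amenable}

The word problem of a group detects every change to the element represented by a single block. In an amenable group, on
the other hand, Kesten's theorem says that trivial products are not exponentially rare. Comparing the two facts bounds
the growth.

\begin{proposition}
  \label{prop:amenablegrowth}
  Let $G$ be a $k$-context-free group. There is a constant $C$ such that
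  \[
    |H \cap B(r)| \leq C(r+1)^{16k}
  \]
  for every amenable subgroup $H$ of $G$ and every $r \geq 0$.
\end{proposition}

\begin{proof}
  Let $C$ be given by Theorem~\ref{thm:count} for $L = \WP(G,A)$. The set $T = H \cap B(r)$ is finite, non-empty, and
  inverse-closed; let $t = |T|$. Choose one word of length at most $r$ for each element of $T$, and let each of
  $T_1,\ldots,T_M$ be the set of chosen words. Then $|W|$ is the number $N_M$ of Theorem~\ref{thm:kesten}.

  If two members of $W$ agree outside the $j$-th coordinate, then by cancellation their $j$-th coordinates represent
  the same element, and so are equal. Thus Theorem~\ref{thm:count} applies, and gives
  \[
    \frac{N_M^{1/M}}{t} \leq \left(\frac{C(r+1)^{16k}}{t}\right)^{1/(16k+2)}
  \]
  for all $M$. By Theorem~\ref{thm:kesten}, the left-hand side has limit superior $1$. Hence $t \leq C(r+1)^{16k}$.
\end{proof}

\begin{theorem}
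  \label{thm:amenable}
  A finitely generated amenable group is $k$-context-free if and only if it has a finite-index subgroup isomorphic to
  $\zset^n$ for some $n \leq k$.
\end{theorem}

\begin{proof}
  Sufficiency follows from parts (1) and (2) of Proposition~\ref{prop:brough}. Conversely, let $G$ be amenable and
  $k$-context-free. By Proposition~\ref{prop:amenablegrowth} with $H = G$ and Theorem~\ref{thm:gromov}, $G$ has a
  nilpotent subgroup of finite index. This subgroup is finitely generated, hence $k$-context-free, hence virtually
  abelian by Proposition~\ref{prop:brough}(3). So $G$ has a finite-index subgroup $\zset^n$. This is also
  $k$-context-free, and so $n \leq k$.
\end{proof}

Since soluble groups and groups of subexponential growth are amenable, we obtain Brough's conjecture and a growth
dichotomy.

\begin{corollary}
  \label{cor:soluble}
  A finitely generated soluble group is poly-context-free if and only if it is virtually abelian.
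\end{corollary}

\begin{corollary}
  A poly-context-free group is either virtually abelian or of exponential growth.
\end{corollary}

Proposition~\ref{prop:amenablegrowth} also restricts amenable subgroups that are not finitely generated. The following
proof uses an argument of Milnor \cite{milnor}.

\begin{corollary}
  \label{cor:normal}
  Let $N$ be an amenable normal subgroup of a poly-context-free group $G$. Then the normal closure in $G$ of any finite
  subset of $N$ is finitely generated and virtually abelian.
\end{corollary}

\begin{proof}
  Let $X \subseteq N \cap B(\ell)$, and let $N_i$ be generated by the elements $g^{-1}xg$ with $x \in X$ and
  $g \in B(i)$. If $N_{i+1} = N_i$ for some $i$, then $N_i$ is normalized by $A$, and so is the normal closure of $X$.
  It is finitely generated and amenable, and Theorem~\ref{thm:amenable} applies.

  Otherwise, for each $i \geq 1$ choose $x_i \in N_i \setminus N_{i-1}$ lying in $B(2i+\ell)$. The $2^n$ products
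  $x_1^{e_1}\cdots x_n^{e_n}$ with $e_i \in \{0,1\}$ are distinct: if two were equal, and $i$ were the last index at
  which their exponents differed, then $x_i$ would lie in $N_{i-1}$. All these products lie in $N \cap B(n(2n+\ell))$,
  which contradicts Proposition~\ref{prop:amenablegrowth} for large $n$.
\end{proof}

\section{Periodic groups}
\label{sec:periodic}

A periodic group need not be amenable, so a different source of crossings is required. In a power $(w_1\cdots w_m)^e$,
the copies of each block recur at intervals of $m$. If $m$ is large compared with $k$, then Lemma~\ref{lem:graphs}(1)
shows that $k$ non-crossing graphs cannot link most blocks to copies of themselves, however large $e$ may be.

The same reasoning applies to products of several powers. Call a sequence $x_1,\ldots,x_n$ of group elements
\emph{dependent} if $x_1^{e_1}\cdots x_n^{e_n} = 1$ for some integers $e_1,\ldots,e_n$, not all zero.

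\begin{lemma}
  \label{lem:dependent}
  Let $G$ be a $k$-context-free group, let $m = 8k$, and let $n \geq 1$. There is a constant $C_n$ with the following
  property. For every $r$ and every non-empty $T \subseteq B(r)$, there are at most
  \[
    C_n(r+1)^{16k}\,|T|^{mn-1}
  \]
  arrays $(g_{s,l})_{1 \leq s \leq n,\, 1 \leq l \leq m}$ with entries in $T$ whose row products
  $x_s = g_{s,1}\cdots g_{s,m}$ form a dependent sequence.
\end{lemma}

\begin{proof}
  Let $c$ and $\T$ be given by Proposition~\ref{prop:tests} for $\WP(G,A)$. For each $g \in B(r)$, fix a word $[g]$ of
  length at most $r$ representing $g$.

  Consider an array for which $x_1^{e_1}\cdots x_n^{e_n} = 1$, with the $e_s$ not all zero. Spell $x_s^{e_s}$ as $|e_s|$
  repetitions of
  \[
    [g_{s,1}]\cdots[g_{s,m}] \quad\text{if $e_s \geq 0$}, \qquad\qquad
    [g_{s,m}^{-1}]\cdots[g_{s,1}^{-1}] \quad\text{if $e_s < 0$}.
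  \]
  This gives a word $w_1\cdots w_M \in \WP(G,A)$ with $M = m\sum_s|e_s| > 0$ blocks. Give a block $[g_{s,l}^{\pm1}]$ the
  \emph{label} $(s,l)$ and the \emph{sign} $\pm$. Blocks with the same label occupy positions that are congruent modulo
  $m$.

  Take graphs $\Gamma_1,\ldots,\Gamma_k$ as in Proposition~\ref{prop:tests}(2). By Lemma~\ref{lem:graphs}(1), they have
  altogether fewer than $2kM/m$ edges joining blocks with the same label. These edges have fewer than $4kM/m = M/2$
  endpoints. So by \eqref{eq:light} there is a light vertex $j$, with label $(s,l)$ say, none of whose neighbours in any
  $\Gamma_h$ has label $(s,l)$. Record the following data:
  \begin{enumerate}
  \item[(i)] the label and sign of $j$ and, for each $h$, the sequence of labels and signs of its neighbours in
    $\Gamma_h$;
  \item[(ii)] the $mn-1$ entries of the array in positions other than $(s,l)$;
  \item[(iii)] a language $K \in \T(E_j)$ that is admissible at $j$.
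  \end{enumerate}
  Since $j$ is light, the number of possibilities for (i) is bounded by a number $b$ depending only on $k$ and $n$. By
  the choice of $j$, items (i) and (ii) determine $E_j$. Hence there are at most $b\,|T|^{mn-1}c(r+1)^{16k}$ records.

  The language $K$ contains $w_j$, and by cancellation every word in $K$ represents the same element as $w_j$. So $K$
  and the sign of $j$ determine $g_{s,l}$. Thus the record determines the array, and we may take $C_n = bc$.
\end{proof}

\begin{proposition}
  \label{prop:dependentgrowth}
  Let $H$ be a subgroup of a $k$-context-free group $G$. If every sequence of $n$ elements of $H$ is dependent, then
  $|H \cap B(r)| \leq C_n(r+1)^{16k}$ for all $r$.
\end{proposition}

\begin{proof}
  Apply Lemma~\ref{lem:dependent} to $T = H \cap B(r)$. All $|T|^{mn}$ arrays have dependent row products.
\end{proof}

\begin{theorem}
  \label{thm:periodic}
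  Every periodic poly-context-free group is finite. Hence every periodic subgroup of a poly-context-free group is
  locally finite.
\end{theorem}

\begin{proof}
  By Proposition~\ref{prop:dependentgrowth} with $n = 1$ and Theorem~\ref{thm:gromov}, such a group is virtually
  nilpotent. A finitely generated periodic nilpotent group is finite. The second statement follows by
  Proposition~\ref{prop:brough}(1).
\end{proof}

The case $n = k+1$ of Proposition~\ref{prop:dependentgrowth} allows the amenable and periodic cases to be combined.

\begin{lemma}
  \label{lem:amenablebyperiodic}
  Let $H$ be a subgroup of a poly-context-free group $G$. If $H$ has an amenable normal subgroup $N$ with $H/N$
  periodic, then $H$ is amenable.
\end{lemma}

\begin{proof}
  Let $G$ be $k$-context-free, and let $x_1,\ldots,x_{k+1} \in H$. Each $x_s$ has a positive power in $N$. These powers
  generate an amenable $k$-context-free group, which by Theorem~\ref{thm:amenable} has a finite-index free abelian
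  subgroup of rank at most $k$. Each $x_s$ has a positive power in that subgroup, so the sequence $x_1,\ldots,x_{k+1}$
  is dependent. By Proposition~\ref{prop:dependentgrowth}, $|H \cap B(r)|$ is polynomially bounded. Hence every finitely
  generated subgroup of $H$ has polynomial growth and is amenable, and so $H$ is amenable.
\end{proof}

\begin{theorem}
  \label{thm:combined}
  Let $\mathfrak{E}$ be the smallest class of groups that contains all amenable groups and all periodic groups and is
  closed under extensions and directed unions. A finitely generated group in $\mathfrak{E}$ is poly-context-free if and
  only if it is virtually abelian.
\end{theorem}

\begin{proof}
  Let $\mathfrak{F}$ be the class of groups $Q$ with the following property: if a subgroup $H$ of a poly-context-free
  group maps onto $Q$ with amenable kernel, then $H$ is amenable. Amenable groups lie in $\mathfrak{F}$, and so do
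  periodic groups, by Lemma~\ref{lem:amenablebyperiodic}.

  Let such an $H$ map onto a group $Q$ with amenable kernel. Suppose that $Q$ has a normal subgroup $Q_1$ with $Q_1$ and
  $Q/Q_1$ in $\mathfrak{F}$. Then the preimage of $Q_1$ is amenable. It is the kernel of the map from $H$ onto $Q/Q_1$,
  so $H$ is amenable. Suppose instead that $Q$ is a directed union of subgroups in $\mathfrak{F}$. Then $H$ is the
  directed union of their preimages, which are amenable, and again $H$ is amenable.

  Hence $\mathfrak{E} \subseteq \mathfrak{F}$. Using the identity map, we see that a poly-context-free group in
  $\mathfrak{E}$ is amenable. The result follows from Theorem~\ref{thm:amenable}.
\end{proof}

\section{Cancellative semigroups}
\label{sec:semigroups}

Following Duncan and Gilman \cite{duncan_gilman}, the word problem of a semigroup $S$ with finite generating set $A$ is
\[
  \WP(S,A) = \{\, u\#v^\rev : u,v \in A^+,\; u =_S v \,\},
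\]
where $\#$ is a new symbol and $v^\rev$ is $v$ read backwards. Let $\beta(r)$ be the number of elements represented by
words of length at most $r$. Since $1+\beta$ is submultiplicative, $\lim_{r\to\infty}\beta(r)^{1/r}$ exists, and $S$ has
\emph{exponential growth} if this limit exceeds $1$. The hypothesis of Theorem~\ref{thm:count} needs only cancellation,
so the growth dichotomy survives without inverses.

\begin{theorem}
  \label{thm:semigroups}
  Let $S$ be a finitely generated cancellative semigroup with $k$-context-free word problem. Then either $S$ has
  exponential growth or $\beta(r) = O(r^{16k})$.
\end{theorem}

\begin{proof}
  Fix $r \geq 1$, let $t = \beta(r)$, and let $T$ consist of $t$ words of length at most $r$ representing distinct
  elements. Consider the $2n$ sets
  \[
    T_1 = \cdots = T_{n-1} = T, \qquad T_n = T\#, \qquad T_{n+1} = \cdots = T_{2n} = T^\rev.
  \]
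  For $L = \WP(S,A)$, the set $W$ of Theorem~\ref{thm:count} corresponds to the solutions of
  $u_1\cdots u_n =_S v_1\cdots v_n$ with all $u_i,v_i \in T$. By cancellativity, no two solutions differ in exactly one
  coordinate. The $t^n$ products $u_1\cdots u_n$ take at most $\beta(nr)$ values, so $|W| \geq t^{2n}/\beta(nr)$ by the
  Cauchy--Schwarz inequality. Therefore
  \[
    \beta(nr)^{-1/(2n)} \leq \left(\frac{C(r+2)^{16k}}{t}\right)^{1/(16k+2)}.
  \]
  If $S$ does not have exponential growth, the left-hand side tends to $1$ as $n \to \infty$, and so
  $\beta(r) \leq C(r+2)^{16k}$.
\end{proof}

\begin{example}
  Cancellativity cannot be dropped, even when $k = 1$. We use the familiar device of encoding partitions by words;
  compare \cite{grigorchuk_machi}. Let $J$ be the ideal of $\{a,b\}^+$ consisting of the words with a factor $ab^iab^ja$
  where $i \geq j \geq 0$, and let $S$ be the Rees quotient $\{a,b\}^+/J$. The language $J$ is context-free, and hence
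  so is
  \[
    \WP(S,\{a,b\}) = \{\, u\#u^\rev : u \in \{a,b\}^+ \,\} \cup J\#J^\rev.
  \]
  The non-zero elements of $S$ are the powers of $b$ and the words $b^pab^{i_1}a\cdots b^{i_s}ab^q$ with $s \geq 0$ and
  $i_1 < \cdots < i_s$. Up to polynomial factors, $\beta(r)$ is therefore the number of partitions of $r$ into distinct
  parts. Thus $\log\beta(r) = \Theta(\sqrt{r})$, and $S$ has intermediate growth.
\end{example}

\section{Further open problems}
\label{sec:open}

No group in the class $\mathfrak{E}$ of Theorem~\ref{thm:combined} has a non-abelian free subgroup, which suggests the
following form of the Tits alternative.

\begin{question}
  Does every poly-context-free group that is not virtually abelian contain a free subgroup of rank $2$?
\end{question}

Brough also conjectured that the finite subgroups of a poly-context-free group have bounded order (see
\cite{brough,dangeli}). The proof of Corollary~\ref{cor:soluble} bypasses that conjecture and does not establish it:
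Proposition~\ref{prop:amenablegrowth} only bounds the order of a finite subgroup by a polynomial in the length of its
longest element. In view of Corollary~\ref{cor:normal}, a first step would be to answer the next question.

\begin{question}
  Is every amenable normal subgroup of a poly-context-free group finitely generated?
\end{question}

\begin{question}
  Can the exponent $16k$ in Proposition~\ref{prop:amenablegrowth} and Theorem~\ref{thm:semigroups} be replaced by $k$,
  the value attained by $\zset^k$?
\end{question}

\begin{question}
  Does every cancellative semigroup of polynomial growth with poly-context-free word problem embed in a virtually
  abelian group?
\end{question}

\end{document}
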